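# Fault-tolerant gossip takes (k+4)n/2 + O(log n) calls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let τ(n,k) be the least number of two-way calls with which n people can exchange all their information when any k of the calls may fail. Berman and Hawrylycz posed the problem of determining τ(n,k) in 1986. For general k, the best known bounds placed τ(n,k) − kn/2 between Ω(n) and O(n log n). We prove that, uniformly in n and k,

$$\frac{(k+4)n}{2}-\frac12\log_2(n\log_2 n)-O(1)\;\le\;\tau(n,k)\;\le\;\frac{(k+4)n}{2}+O(1).$$

Up to the additive constants, the upper bound is attained for k = 0, and we show that the lower bound is attained for k = 1.

## 1. Introduction

Each of n people starts with one item of information. In a *call*, two people tell each other everything they know. A *scheme* is a sequence of calls fixed in advance, in which a pair may talk more than once. A failed call transmits nothing. A scheme is *k-tolerant* if everyone learns every item whenever at most k calls fail. Let τ(n,k) be the minimum length of a k-tolerant scheme. All logarithms are to base 2.

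### Previous results

The classical gossip theorem gives τ(n,0) = 2n − 4 for n ≥ 4 [1, 7]. The following bounds are known when calls may fail; see [10] for a summary.

* Berman and Hawrylycz [3] proved τ(n,k) ≤ ⌊(k + 3/2)(n − 1)⌋ for k ≥ 1. For k ≤ n − 2 they proved
 $$\tau(n,k)\ge\lceil (k+4)(n-1)/2\rceil-2\lceil\sqrt n\rceil+1.$$
* Haddad, Roy and Schäffer [6] proved τ(n,k) ≤ kn/2 + O(k√n + n log n).
* Hou and Shigeno [9] proved
 $$\tau(n,k)\le\lceil kn/2\rceil+n(n-1)/2.\tag{1}$$
* Hasunuma and Nagamochi [8] proved
 $$kn/2+7n/4-O(\log n)\le\tau(n,k)\le kn/2+O(n\log n).$$
* Hovnanyan, Nahapetyan, Poghosyan and Poghosyan [10] proved τ(n,k) ≤ kn/2 + (n/2)⌈log n⌉ for even n, and τ(n,k) ≤ 2kn/3 + O(n) for all n. They also treat k = 1 and k = 2 separately. We claim no novelty for the leading term in those two cases.

These bounds do not decide whether τ(n,k) = kn/2 + O(n). Nor do they determine the leading term for any fixed k ≥ 3.

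### New results

**Theorem 1.** For all n ≥ 28 and k ≥ 0,
$$\tau(n,k)\le\lceil kn/2\rceil+2n+12.$$

**Theorem 2.** For all n ≥ 2 and k ≥ 0,
$$\tau(n,k)\ge kn/2+2n-\tfrac12\log\bigl(n\log(2n)\bigr)-4.$$

**Theorem 3.** For all n ≥ 256,
$$\tau(n,1)\le 5n/2-\tfrac12\log(n\log n)+\tfrac32.$$

The three proofs are self-contained. Using (1) for n < 28, we obtain the following.

**Corollary.** With absolute implied constants, for all n ≥ 2 and k ≥ 0,
$$\tau(n,k)=\frac{(k+4)n}{2}+O(\log n),\qquad \tau(n,1)=\frac{5n}{2}-\frac12\log(n\log n)+O(1).$$

This settles the Berman–Hawrylycz problem asymptotically in every range of k. Viewed as bounds on τ(n,k) − (k+4)n/2 that hold for all k, Theorems 1 and 2 are both optimal up to an additive constant. We do not determine τ(n,k) exactly: for k ≥ 2, an additive gap of about ½ log n remains.

### Ideas and related work

A related construction appears in the work of Bellitto, Bouton Popper, Cauvi, Escoffier and Maistre-Matus [2] on temporal graphs that satisfy prescribed connectivity requests. Their optimal directed construction serves all requests with a *single time-increasing path*. A gathering stage feeds the start of the path, and a distribution stage leaves its end. They also observe that in an undirected graph each single edge can be used backwards, and that exploiting this optimally is the main difficulty. They do not consider failures.

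Our scheme has a similar three-part design, with one long periodic walk in place of the path. A person's item boards the walk whenever the walk visits that person. It also passes *backwards* to the preceding person, and boards again when the walk next visits that predecessor. We choose the walk so that these boarding points occur once in about every n/2 calls, for everyone simultaneously. Each further n/2 calls then protect against one further failure.

Periodic schemes were used earlier in [6, 8, 10]. Our lower bound refines the degree counting behind earlier lower bounds [3, 8]. It also uses a halving argument for trees that is familiar from partial gossip [4, 5].

### Chains

A *chain* from v₀ to vₘ is a possibly empty sequence of calls v₀v₁, v₁v₂, …, vₘ₋₁vₘ at increasing times. It is *intact* if none of its calls fails. A person t learns the item of s exactly when there is an intact chain from s to t. We write "t knows s" for "t knows the item of s". All other notation is local to its section.

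## 2. The upper bound: proof of Theorem 1

### 2.1 The scheme

Identify the people with ℤ/nℤ. Put
$$d=2\lfloor n/4\rfloor+1,\qquad \varepsilon=d-n/2\in[-\tfrac12,1],\qquad M=\lceil kn/2\rceil+14.$$
Since d is odd, the rule
$$w_{2i}=w_{2i+d}=i \bmod n\qquad(i\in\mathbb Z)$$
defines a person $w_p$ for every integer p. We call p a *position* of $w_p$.

Let $p^+$ and $p^-$ be the next and previous positions of the same person. Thus $p^+=p+d$ for even p, and $p^+=p+2n-d$ for odd p. In particular, $w_{p-1}\ne w_p$.

Let $e_p$ denote a call between $w_{p-1}$ and $w_p$ at time p. We say that it *departs from* $w_{p-1}$ and *arrives at* $w_p$, although information passes both ways. The scheme consists of the calls $e_p$ that satisfy one of the following conditions:

1. $p\le0$ and $(p-1)^+>0$;
2. $1\le p\le M$;
3. $p>M$ and $p^-<M$.

We call these calls *scheduled*. In the first group, p − 1 is the last position in (−∞,0] of some person other than $w_0$. This group therefore has n − 1 calls, and similarly so does the third. The total is
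$$M+2n-2=\lceil kn/2\rceil+2n+12.$$
It remains to prove that the scheme is k-tolerant.

### 2.2 Entries and exits

Each position p of a person v gives two *entries* and two *exits* of v.

* The position p itself is both an entry and an exit of v.
* The position $a=(p-1)^+$ is an entry of v, with *feeder* $e_p$. The feeder arrives at v and joins v to $w_a$ before time a.
* The position $b=(p+1)^-$ is an exit of v, with *delivery* $e_{p+1}$. The delivery departs from v and joins $w_b$ to v after time b.

Positions of v have no feeder or delivery. A feeder determines its entry, and a delivery determines its exit.

By conditions 1 and 2, the feeder of an entry in [1,M] is scheduled. By conditions 2 and 3, the delivery of an exit in [0,M−1] is scheduled.

**Lemma 4.** Let p be an even position of v.

(a) The entries of v form an increasing sequence $(a_j)_{j\in\mathbb Z}$ with $a_0=p$ and $a_j-p-jn/2\in[-2,1]$. For j ≥ 0, the feeder of $a_j$, if there is one, has time at least p.

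(b) The exits of v form an increasing sequence $(b_j)_{j\in\mathbb Z}$ with $b_j-(p+d)-jn/2\in[-1,2]$.

*Proof.* Up to translation by multiples of 2n, the positions of v are p and p + d, and its entries are
$$p,\qquad p+d,\qquad p+2d-1,\qquad p+2n-d-1.$$
The last two have feeders $e_{p+d}$ and $e_p$, respectively. The four entries differ from $p,\ p+n/2,\ p+n,\ p+3n/2$ by
$$0,\qquad\varepsilon,\qquad2\varepsilon-1,\qquad-\varepsilon-1.$$
All four differences lie in [−2,1], which proves (a).

With p′ = p + d, the exits are the translates of
$$p',\qquad p'-d,\qquad p'-(2d-1),\qquad p'-(2n-d-1).$$
The same calculation proves (b). ∎

**Lemma 5.** Let v be a person and let h be an integer with 0 ≤ h ≤ M.

(a) There is a chain of scheduled calls from v to $w_h$, with all times at most h, in which no call arrives at v.

(b) There is a chain of scheduled calls from $w_h$ to v, with all times greater than h, in which no call departs from v.

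*Proof.* (a) Let $p_0$ be the last position of v in (−∞,h]. While $p_i<h$, let $p_{i+1}$ be the last position of $w_{p_i+1}$ in (−∞,h]. This sequence increases strictly and ends at h. The calls $e_{p_i+1}$ with $p_i<h$ form a chain from v to $w_h$. They are scheduled because $p_i+1\le M$ and $p_i^+>h\ge0$. None arrives at v, since v has no position in $(p_0,h]$.

(b) Let $p_0$ be the first position of v in [h,∞). While $p_i>h$, let $p_{i+1}$ be the first position of $w_{p_i-1}$ in [h,∞). The calls $e_{p_i}$ with $p_i>h$, taken in time order, form a chain from $w_h$ to v. They are scheduled because $p_i\ge1$ and $p_i^-<h\le M$. None departs from v, since v has no position in $[h,p_0)$. ∎

### 2.3 Fault tolerance

Fix two people s and t, and a set of at most k failed calls. We show that t learns s.

**Checkpoints.** By Lemma 4, there are reals α and β with the following properties. The entries of s consist of one point in each interval [α,α+3] + jn/2, for j ∈ ℤ. The exits of t consist of one point in each interval [β,β+3] + jn/2.

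The intervals [α,α+5] and [β−1,β+7] have total length 13, and n/2 ≥ 14. Hence some real φ ∈ [0,14) avoids both of them modulo n/2. Then, modulo n/2,
$$[\varphi-2,\varphi]\cap[\alpha,\alpha+3]=\emptyset,\qquad[\varphi-4,\varphi+1]\cap[\beta,\beta+3]=\emptyset.\tag{2}$$

For 0 ≤ j ≤ k, let $h_j$ be the largest even integer not exceeding φ + jn/2. Then $0\le h_0<\dots<h_k\le M$. By the first part of (2), no $h_j$ is an entry of s, and for 1 ≤ j ≤ k the interval $(h_{j-1},h_j)$ contains exactly one entry of s. Call this entry $a_j$.

**Step 1: from s to a checkpoint.** We define chains $P_0,\dots,P_k$ of scheduled calls, where $P_j$ goes from s to $w_{h_j}$ and ends by time $h_j$.

* The chain $P_0$ is given by Lemma 5(a) with $h=h_0$.
* For j ≥ 1, the chain $P_j$ consists of the feeder of $a_j$, if any, followed by $e_{a_j+1},\dots,e_{h_j}$.

These chains have no calls in common. Indeed, the feeders are distinct and all arrive at s. The other calls of the respective chains lie in the disjoint time intervals $(-\infty,h_0]$ and $(a_j,h_j]$. None of these other calls arrives at s. For $P_0$ this is part of Lemma 5(a). For j ≥ 1 it holds because $(a_j,h_j]$ contains no entry of s, and hence no position of s.

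At least one of the k + 1 chains is therefore intact. Let i be the least index for which $P_i$ is intact, and put $u=w_{h_i}$. Then u knows s once all calls of time at most $h_i$ are over. Each of $P_0,\dots,P_{i-1}$ contains a failure before time $h_i$, so
$$\text{at most }k-i\text{ calls of time at least }h_i\text{ fail.}\tag{3}$$

**Step 2: from the checkpoint to t.** List the entries of u in increasing order as $(c_j)_{j\in\mathbb Z}$, indexed so that $c_i=h_i$. Since $h_i$ is even, Lemma 4(a) gives
$$c_j\in[\varphi-4,\varphi+1]+jn/2\qquad(j\in\mathbb Z).$$
In particular $c_k<kn/2+15$, so $c_k\le M$. By the second part of (2), no entry of u is an exit of t, and each interval $(c_j,c_{j+1})$ contains exactly one exit of t. Call this exit $b_j$.

We define chains $Q_i,\dots,Q_k$ of scheduled calls from u to t.

* For i ≤ j < k, the chain $Q_j$ consists of the feeder of $c_j$ (if any), then $e_{c_j+1},\dots,e_{b_j}$, and then the delivery of $b_j$ (if any).
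* The chain $Q_k$ consists of the feeder of $c_k$ (if any), followed by the chain of Lemma 5(b) from $w_{c_k}$ to t.

By Lemma 4(a), all these calls have time at least $h_i$.

We claim that the chains have no calls in common. The feeders are distinct from each other, as are the deliveries. Call the remaining parts of the chains their *middle* parts. These lie in the disjoint time intervals $(c_j,b_j]$, for i ≤ j < k, and $(c_k,\infty)$. Three kinds of coincidence remain to be excluded.

* *A middle call is not a feeder.* For j < k, the interval $(c_j,b_j]$ contains no position of u, so no call in it arrives at u. The middle calls of $Q_k$ are later than all the feeders.
* *A middle call is not a delivery.* For j < k, the interval $[c_j,b_j)$ contains no position of t, so no middle call of $Q_j$ departs from t. For $Q_k$ this is part of Lemma 5(b).
* *A feeder is not a delivery.* If $e_p$ arrived at u and departed from t, then $(p-1)^+$ would be an entry of u and a position of t. It would then be an exit of t, which we have excluded.

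This proves the claim. By (3), one of these k − i + 1 chains is intact.

If that chain starts after time $h_i$, it carries the item of s from u to t. Otherwise its first call is $e_{h_i}$. This call succeeds, and u knows s when it is over, so both participants know s at that moment. The rest of the chain then carries the item to t. In either case t learns s, which proves Theorem 1. ∎

The scheme uses only the pairs $\{v,\,v+\lfloor n/4\rfloor\}$ and $\{v,\,v+\lfloor n/4\rfloor+1\}$. It therefore runs on one fixed 4-regular network for every k.

## 3. The lower bound: proof of Theorem 2

Consider a k-tolerant scheme with m calls. Its call graph is connected, so m ≥ n − 1. Unless stated otherwise, knowledge in this section refers to the run without failures.

### 3.1 Counting incidences

An *incidence* is a pair (t,e) in which t takes part in the call e. There are 2m incidences.

Suppose that each person t is assigned a source σ(t) ≠ t. Call (t,e) *useful* if the other participant of e knows σ(t) just before e. Every t has at least k + 1 useful incidences. Otherwise we could fail all the corresponding calls. Since failures never increase anyone's knowledge, t would then never learn σ(t).

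Call the first n − 2 calls *early* and the others *late*. The multigraph of early calls has n vertices and n − 2 edges. So at least two of its components, say C and C′, are trees, possibly with a single vertex. In particular, nobody knows everything after the early calls.

Hence every person v has a first late call f(v). Let p(v) be the other participant of that call. We *mark* the following 3n − 4 distinct incidences:

* the 2(n − 2) incidences of early calls;
* the n incidences (p(v), f(v)).

If at most L marked incidences are useful, then
$$2m\ge(k+1)n+(3n-4-L).\tag{4}$$
Put ℓ = log(2n). By (4), it suffices to find σ for which we may take L = log(nℓ) + 4.

### 3.2 Clusters

A *cluster* is a subset of C or C′ that is the vertex set of a component of the graph formed by some initial segment of the early calls. The segment may be empty. Each cluster with more than one vertex is created by one call that joins two smaller clusters, its *parts*.

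For s ∈ C ∪ C′, say that a call is *above s* if it creates a cluster containing s. Let A(s) be the set of people who know s after the early calls.

During the early calls, everyone who knows s lies in the current cluster of s. Also, every early call in a tree component joins two different current clusters. So if a participant of an early call knows s beforehand, then the call is above s, and the other participant does not know s beforehand. It follows that
$$|A(s)|\le1+\#\{\text{calls above }s\}.\tag{5}$$

Starting from a cluster Q and repeatedly passing to a smallest part, we reach a single vertex in at most log |Q| steps. Applying this to C′ and using (5), we obtain s′ ∈ C′ with |A(s′)| ≤ ℓ.

For a cluster Q ⊆ C, define
$$b(Q)=|\{v\in A(s'):p(v)\in Q\}|.$$
Then 0 ≤ b(Q) ≤ ℓ.

**Lemma 6.** There is a cluster Q, reached from C by passing r ≥ 0 times to a part, such that
$$2r+\log|Q|+b(Q)\le\log(n\ell)+3.$$

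*Proof.* Put
$$\mu(Q)=|Q|+n\,b(Q)/\ell,\qquad\Phi(Q)=b(Q)\,\mu(Q).$$
Then Φ(C) ≤ 2nℓ. Both b and μ are additive over the parts Q₁, Q₂ of a cluster Q. The AM–GM inequality therefore gives Φ(Q₁)Φ(Q₂) ≤ Φ(Q)²/16, so one of the parts has Φ-value at most Φ(Q)/4.

Start at C and keep passing to such a part. Stop at the first cluster Q with b(Q) = 0 or |Q| = 1, and let r be the number of steps taken.

Suppose that b(Q) = 0. If r = 0, the required inequality is clear. Otherwise the previous cluster Q* has b(Q*) ≥ 1, so
$$|Q|\le\Phi(Q^*)\le2n\ell/4^{r-1}.$$
Taking logarithms gives the required inequality.

Suppose instead that |Q| = 1 and b = b(Q) ≥ 1. Then $nb^2/\ell\le\Phi(Q)\le2n\ell/4^r$, so
$$2r+b\le1+2\log(\ell/b)+b.$$
The right side is convex in b on [1,ℓ]. It is therefore at most max{2 + 2 log ℓ, 1 + ℓ}. Since ℓ = 1 + log n ≤ n, this is at most log(nℓ) + 2. ∎

### 3.3 Choosing the sources

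Take Q and r from Lemma 6. Descend from Q through smallest parts to a vertex s ∈ Q. By (5),
$$|A(s)|\le1+r+\log|Q|.$$
Set σ(t) = s′ for t ∈ Q, and σ(t) = s for t ∉ Q. Then σ(t) ≠ t for every t.

Consider a useful early incidence (t,e). We cannot have t ∈ Q, because nobody in C learns s′ during the early calls. Thus t ∉ Q, and e is a call above s that does not lie inside Q. There are r such calls. In each of them at most one participant knows s beforehand. So at most r early incidences are useful.

Now consider a marked incidence (p(v), f(v)). Just before f(v), the person v knows only what v knew after the early calls. If the incidence is useful, then either v ∈ A(s), or both v ∈ A(s′) and p(v) ∈ Q. So at most |A(s)| + b(Q) of these incidences are useful.

Altogether, the number of useful marked incidences is at most
$$r+|A(s)|+b(Q)\le1+2r+\log|Q|+b(Q)\le\log(n\ell)+4.$$
By (4), 2m ≥ (k+4)n − log(nℓ) − 8. This proves Theorem 2. ∎

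## 4. One failure: proof of Theorem 3

We gather all items at one person and then broadcast them. Most people are protected against a failure by being paired with a twin, at a cost of one extra call per pair. We arrange that about log(n log n) people need no twin. Each of these people, together with their children in the broadcast tree, will already hold every item before the broadcast starts.

Let n ≥ 256, and put
$$D=\lfloor\log n\rfloor-3,\qquad r=\lfloor\log D\rfloor-1,\qquad R=2^r-1.$$
Then r ≥ 1 and $2^r\le D/2$. Hence R + r ≤ D and D + r − 2R > 0.

### 4.1 A partition of binary words

A *word* is a binary string of length between 0 and D − 1. A word is *short* if its length is less than r, so there are R short words. A set of words is a *cover* if every binary string of length D has a prefix in the set.

Choose an injection λ from the short words to {r, …, D − 1}. The following sets are pairwise disjoint and together contain all words.

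* For each short word u, let $E_u$ consist of the words of length λ(u) that do not begin with u. Then $E_u\cup\{u\}$ is a cover.
* For each j with 0 ≤ j < r, take the words that, for some u of length j, begin with u and have length λ(u). This set is a cover.
* For each j ∈ {0, …, D − 1} outside the image of λ, take all words of length j. This set is a cover.

Call the sets of the last two kinds *full classes*. There are D + r − R of them.

### 4.2 The people

Choose distinct people as follows: a root z, two people $x_u$ and $y_u$ for each word u, and a set W of D + r − 2R further people. Their total number is at most
$$2^{D+1}+2D\le2^{D+2}\le n/2.$$

Let
$$G_0=W\cup\{x_u,y_u:u\text{ short}\},$$
so that |G₀| = D + r. Define a map π from words to G₀ in two steps.

* For each short u, send all words of $E_u$ to $x_u$.
* Match the full classes bijectively with the D + r − R people in $W\cup\{y_u:u\text{ short}\}$. Send all words of a class to its matched person.

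Let G be either G₀ or G₀ with one member of W removed, chosen so that N = (n − 1 − |G|)/2 is an integer. Extend the set of all people chosen so far to a set U of size 1 + |G| + N. This is possible because that size lies between n/2 and n.

Call the N people in U ∖ (G ∪ {z}) *ordinary*. Exactly N people lie outside U. Assign them bijectively to the ordinary people as *twins*.

Let ι be the involution that exchanges $x_u$ with $y_u$ for every word u and fixes the rest of U. It preserves G and z, so it extends to the twins in a way that preserves the pairing. The *mirror* of a call sequence is obtained by reversing its order and applying ι.

### 4.3 Gathering and broadcasting

Let X consist of z and all the $x_u$. Label z by the string 0…0 of length D, and label $x_u$ by the string u10…0 of length D. This is a bijection from X to the binary strings of length D.

Let B be the following call sequence. For each word u, in order of decreasing length, the people labelled u00…0 and u10…0 talk. By induction on decreasing length we have:

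> (∗) After the call for u, both participants, one of whom is $x_u$, know everything that was known at the start of B to any person whose label begins with u.

Define a sequence $T_{\rm out}$ of |U| − 1 calls in three stages.

1. Perform the mirror of B.
2. Let z call each member of U other than z, the $x_u$ and the $y_u$.
3. For each word u, in order of increasing length, let π(u) call $x_u$.

Each call joins a new person to z or to someone already reached. In stage 1, $y_u$ is joined to z or to some $y_{u'}$ with u′ shorter than u. In stage 3, either π(u) was reached in an earlier stage, or $\pi(u)=x_{u'}$ with |u′| < r ≤ |u|. Thus $T_{\rm out}$ is a spanning tree of U, rooted at z, whose times increase away from the root.

Let $T_{\rm in}$ be the mirror of $T_{\rm out}$. It gathers at z everything known in U, and it ends with B.

**Lemma 7.** Suppose that every item is known to some member of U, and that $T_{\rm in}$ then runs without failure. Then, for each g ∈ G, every item is known to g or to a child of g in $T_{\rm out}$.

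*Proof.* Every item reaches z, and B involves only members of X. So every item is known to some member of X when B starts. By (∗), for any cover K, the people $x_u$ with u ∈ K together know every item at the end of B.

The children of g include every $x_u$ with π(u) = g. If g is matched to a full class, take K to be that class. Otherwise $g=x_u$ for a short word u, and we take $K=E_u\cup\{u\}$. ∎

### 4.4 The scheme

The scheme has five phases. The order of calls within phases I, III and V is arbitrary.

* **I.** Every ordinary person calls their twin.
* **II.** Perform $T_{\rm in}$.
* **III.** The root z calls every twin.
* **IV.** Perform $T_{\rm out}$.
* **V.** Every ordinary person calls their twin.

Suppose that at most one call fails.

*No failure, or a failure in phase III.* Phases I and II bring every item to z. Phases IV and V then bring every item to everyone.

*A failure in phase IV or V.* After phase III, the root and all twins know everything. If the failure is in phase V, then phase IV informs all of U, and we are done.

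If the failure is in phase IV, then phase V informs all ordinary people. It remains to consider g ∈ G. If the failed call is not on the path from z to g in $T_{\rm out}$, then g learns everything along that path. If it is on that path, then all calls between g and its children succeed, and g learns everything by Lemma 7.

*A failure in phase I or II.* The mirror of the scheme is the same scheme, up to the arbitrary orders within phases I, III and V. In the mirror, the failed call lies in phase IV or V. By the previous case, the mirror has an intact chain between every ordered pair of people. Reversing these chains and applying ι gives intact chains between all ordered pairs in the original scheme.

The scheme is therefore 1-tolerant. Since |U| + N = n, its length is
$$2(|U|-1)+3N=2(n-1)+N=\frac{5(n-1)}2-\frac{|G|}2.$$

Finally, D > log n − 4 ≥ ½ log n, and so r > log D − 2 > log log n − 3. Hence
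$$|G|\ge D+r-1>\log(n\log n)-8.$$
The length is thus less than 5n/2 − ½ log(n log n) + 3/2. This proves Theorem 3. ∎
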